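\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Regularity of Leja Sequences on the Unit Circle: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a polynomial whose zeros lie on the unit circle and repeatedly adjoin, as a new zero, a point of the circle at which its modulus is largest. Steinerberger proved that the first $N$ zeros equidistribute at rate $(\log N)^2/N$, in $L^1$ and on average over $N$. We give a short proof based on the concavity of the logarithm and Parseval's identity. It yields more: the rate is at most $(\log N)/N$, in $L^2$ and for every $N$. Each zero placed by hand, at any time, adds only $O(1/N)$ to the bound.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.} We use two measures of how evenly the first $N$ terms of a sequence $(x_n)_{n=1}^{\infty}$ fill $[0,1]$, the discrepancy function and its periodic counterpart:
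$$ D_N(x) = \left| \frac{\#\{k \leq N: x_k \leq x\}}{N} - x\right|, \qquad F_N(x) = \frac1N \sum_{k=1}^N \left(\frac12 - \{x-x_k\}\right).$$
Here $\{\cdot\}$ is the fractional part, and $\|F_N\|_{L^2}$ is a constant multiple of the diaphony. Neither function can stay of size $1/N$. For every sequence, each of the bounds $N\|D_N\|_{L^\infty} \gtrsim \log N$ (Schmidt \cite{sch}) and $N\|F_N\|_{L^2} \gtrsim \sqrt{\log N}$ (Proinov \cite{proinov}) holds for infinitely many $N$. The classical sequences that match these rates are arithmetic in origin. Steinerberger \cite{st} showed that a greedy rule from potential theory comes within a power of $\log N$ of them on average, however it is started.

\subsection{Motivation.} The proof in \cite{st} bounds the sum of the maxima of the successive logarithmic potentials through the solution of Fekete's problem on the circle. It then passes from each maximum to the discrepancy by an estimate of G.~Wagner. This second step is the hard one. It needs a test function built from hat functions, a classification of $48N$ intervals into three types, and a uniform bound for the conjugate of the test function. The first step forces an average over $N$, and the second loses a logarithm.

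In $L^2$, the passage from potential to discrepancy is just Parseval's identity, as is noted in \cite{st}. To use it, one has to know that the potential is rarely far below its maximum. We prove this directly, by exhibiting a quantity that a greedy step cannot increase. Neither Fekete's problem nor Wagner's estimate is then needed.

\section{Statement of Results}
For points $z_k = e^{2\pi i x_k}$ with $x_k \in [0,1]$, we write
$$ p_n(z) = \prod_{k=1}^n (z-z_k), \qquad u_n(x) = \log|p_n(e^{2\pi i x})| = \sum_{k=1}^n \log|2\sin \pi(x-x_k)|,$$
and call $u_n$ the potential; $u_0 = 0$. In a \emph{Leja sequence}, the points $x_1, \dots, x_m$ are arbitrary and $x_{n+1}$ is a maximum point of $u_n$ for every $n \geq m$. Ties may be broken in any way, and the initial points need not be distinct. We treat the symmetric variant in \S 2.1, the underlying estimate in \S 2.2 and general Leja sequences in \S 2.3.

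\subsection{Symmetric Leja Sequences.} In a \emph{symmetric Leja sequence} the zeros come in conjugate pairs, $x_{2k} = 1 - x_{2k-1}$. The first $m$ pairs are arbitrary, and $x_{2n+1}$ is a maximum point of $u_{2n}$ for every $n \geq m$.

\begin{theorem} A symmetric Leja sequence with $m$ initial pairs satisfies
$$ N \|D_N\|_{L^2} \leq 3 \log N + m + 10 \qquad \mbox{for all } N \geq 1.$$
\end{theorem}

Since $\|D_n\|_{L^1} \leq \|D_n\|_{L^2}$, it follows that
$$ \frac1N \sum_{n=1}^N n \|D_n\|_{L^1} \leq 4 \log N \qquad \mbox{as soon as } \log N \geq m+10.$$
This contains \cite[Theorem 1]{st}, which bounds the same average, for large $N$, by a universal multiple of $(\log N)^2$.

\subsection{A Pointwise Estimate.} Both constructions are instances of the following one. Starting from the empty list, we allow two kinds of steps, in any order.
\begin{enumerate}
\item A \emph{free step} appends one arbitrary point.
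\item A \emph{greedy step} appends to $x_1, \dots, x_n$ one or two maximum points of $u_n$, possibly equal.
\end{enumerate}

\begin{proposition} Let $x_1, \dots, x_N$ be built by such steps, and let $E$ be the set of indices of the points appended in free steps. Let $x_0$ be a maximum point of $u_N$ and put
$$ G(x) = \max_{0 \leq k \leq N} \big| \log |\cot \pi (x_k - x)| \big|.$$
Then, for all but finitely many $x \in [0,1]$,
$$ 0 \leq \max u_N - u_N(x) \leq 8\, G(x) + 4 \log 2 + \sum_{k \in E} \log \frac{1}{|\sin \pi (x_k-x)|}.$$
\end{proposition}

The point is that $\|G\|_{L^2} \leq \log N + 3$ wherever the $x_k$ lie, so nothing has to be known in advance about their distribution or separation.

\subsection{General Leja points.} Without symmetry, we measure regularity by $F_N$.

\begin{theorem} A Leja sequence with $m$ initial points satisfies
$$ N \|F_N\|_{L^2} \leq 3 \log N + \frac{m}{2} + 9 \qquad \mbox{for all } N \geq 1.$$
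The same bound holds for any list of $N$ points built by greedy steps and at most $m$ free steps.
\end{theorem}

As before, $N^{-1}\sum_{n \leq N} n\|F_n\|_{L^1} \leq 4\log N$ for large $N$. This contains \cite[Theorem 2]{st}, where the bound is a universal multiple of $(\log N)^2$.

\medskip
\textit{Remark.} The second assertion quantifies the stability under insertion of points described in \cite[\S 2.1]{st}: an adversary may choose $O(\log N)$ of the first $N$ points without changing the order of the bound. Linear dependence on $m$ is unavoidable, since $N=m$ coincident points give $N\|F_N\|_{L^2} = m/\sqrt{12}$.

\subsection{Open Questions.} Theorem 2 is within a factor $\sqrt{\log N}$ of Proinov's lower bound. The rates $N\|D_N\|_{L^1} \lesssim \sqrt{\log N}$ and $N\|D_N\|_{L^\infty} \lesssim \log N$ conjectured in \cite{st} are not reached here.

\subsection{Related results.} Leja sequences go back to Edrei \cite{edrei} and Leja \cite{leja}. With one initial point on the circle they have a binary structure, described by Bia{\l}as-Cie\.z \& Calvi \cite{ci} and Pausinger \cite{pausinger}. G\"otz \cite{gotz} obtained a discrepancy bound of order $N^{-1/2}\log N$ by potential theory.

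The idea behind Lemma 1 comes from the work of Andrievskii \& Nazarov \cite{an} on Lebesgue constants of Leja points on the real line. They average over two reference points, use the concavity of the logarithm, and move a reference point to a Leja point when this helps. After the inversion $t \mapsto 1/t$, their weights are the ones used below. Pouchol \cite{pouchol} recast their argument with a telescoping potential and improved its exponent. On the circle, Denkta\c{s} \cite{denktas} uses a related induction, on the gap between a greedy potential and its chords, and obtains optimal rates for the second Bernoulli kernel. His chord estimate assumes a kernel with bounded slopes, which excludes the logarithm.

We use none of these results. By giving up a good exponent, we replace the switching strategies of \cite{an, pouchol} with one monotone quantity. We carry it to the circle by a cotangent substitution, and we apply it at a typical point instead of an interpolation node, which is what Parseval's identity requires.

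\section{Proofs}
\subsection{Two Lemmata.} For $w: \mathbb{R} \to [-\infty, \infty)$ and $a, b \geq 0$ with $a+b>0$, let
$$ \langle w \rangle_{a,b} = \frac{a\, w(-a) + b\, w(b)}{a+b},$$
where a term of weight zero is omitted. Given $T>0$, define
$$ \Phi(w) = \sup \left\{ \langle w \rangle_{a,b} + 4 \log (a+b) : a, b \in [0,T],\ a+b>0 \right\}.$$

\begin{lemma} Let $C$ be a list of one or two points of $[-T,T]$, each a global maximum point of $w$. If
$$ \widetilde w(t) \leq w(t) + \sum_{c \in C} \log \left| 1 - \frac{c}{t} \right| \qquad \mbox{for all } t \neq 0,$$
then $\Phi(\widetilde w) \leq \Phi(w)$.
\end{lemma}

\begin{proof} Fix $a,b \in [0,T]$ with $a+b>0$. By the concavity of the logarithm,
$$ \big\langle \log |1 - c/t| \big\rangle_{a,b} \leq \log \frac{|a+c| + |b-c|}{a+b}.$$
Take the $c \in C$ for which the fraction is largest. By the symmetry $t \mapsto -t$, we may assume $c \geq 0$. Put $b' = \max(b,c)$ and $r = (a+b')/(a+b) \geq 1$. The fraction equals $2r-1$, which is at most $r^2$. As $C$ has at most two entries,
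$$ \langle \widetilde w \rangle_{a,b} \leq \langle w \rangle_{a,b} + 4 \log r.$$
Moreover $\langle w \rangle_{a,b} \leq \langle w \rangle_{a,b'}$: if $b' \neq b$, we replace $w(b)$ by the maximum of $w$ and then give this value more weight. Therefore
\[ \langle \widetilde w \rangle_{a,b} + 4 \log (a+b) \leq \langle w \rangle_{a,b'} + 4 \log (a+b') \leq \Phi(w). \qedhere \]
\end{proof}

The second lemma records standard identities, which are also used in \cite{st}.

\begin{lemma} For any $x_1, \dots, x_N \in [0,1]$, the potential $u_N$ has mean zero and $\|u_N\|_{L^2} = \pi N \|F_N\|_{L^2}$. For $0<x<1$,
$$ N D_N(x) = \Big| N F_N(x) - \sum_{k=1}^N \big(x_k - \tfrac12\big) \Big|.$$
\end{lemma}

\begin{proof} In $L^2[0,1]$ we have
$$ \log|2 \sin \pi x| = -\sum_{\ell=1}^{\infty} \frac{\cos 2\pi \ell x}{\ell}, \qquad \pi \left(\frac12 - \{x\}\right) = \sum_{\ell=1}^{\infty} \frac{\sin 2\pi \ell x}{\ell}.$$
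So $u_N$ and $\pi N F_N$ have mean zero and Fourier coefficients of equal modulus, and Parseval's identity applies. For the last claim, sum $\frac12 - \{x - x_k\} = \mathbf{1}_{x_k \leq x} - x + (x_k - \frac12)$ over $k$.
\end{proof}

\subsection{Proof of the pointwise estimate.}
\begin{proof} Fix $x$ such that the numbers $t_k = \cot \pi (x_k - x)$, $0 \leq k \leq N$, are finite and nonzero. This excludes finitely many $x$. Take $T = e^{G(x)}$, so that $1/T \leq |t_k| \leq T$. The substitution $t = \cot \pi (y-x)$ identifies the points $y \neq x$ of $\mathbb{R}/\mathbb{Z}$ with the real line. Define
$$ w_n(t) = u_n(y) - u_n(x) = \sum_{k=1}^n \log \left| \frac{\sin \pi (x_k - y)}{\sin \pi (x_k - x)} \right|.$$
We follow $\Phi(w_n)$ through the construction, starting from $\Phi(w_0) = 4 \log (2T)$.

The $k$-th summand is at most $\log (1/|\sin \pi (x_k-x)|)$ for every $t$. A free step appending $x_k$ therefore raises $\Phi$ by at most this amount.

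A greedy step does not raise $\Phi$, by Lemma 1. Indeed, the new $t_k$ are maximum points of the current $w_n$, and the addition formula for the sine gives, for $t \neq 0$,
$$ \left| \frac{\sin \pi (x_k - y)}{\sin \pi (x_k - x)} \right| = |\cos \pi (y-x)| \left| 1 - \frac{t_k}{t} \right| \leq \left| 1 - \frac{t_k}{t} \right|.$$

Taking one of $a,b$ equal to $0$ and the other equal to $|t_0|$, we conclude that
$$ w_N(t_0) + 4 \log |t_0| \leq \Phi(w_N) \leq 4 \log (2T) + \sum_{k \in E} \log \frac{1}{|\sin \pi (x_k-x)|}.$$
Since $w_N(t_0) = \max u_N - u_N(x)$ and $|t_0| \geq 1/T$, the estimate follows.
\end{proof}

\subsection{Proof of Theorem 1 and Theorem 2.}
\begin{proof} For $s \geq 0$, the subset of $[0,1]$ where $|\log|\cot \pi x|| > s$ has measure $(4/\pi) \arctan e^{-s}$. Hence $\{G > s\}$ has measure at most $(4/\pi)(N+1)e^{-s} \leq 3Ne^{-s}$, and
$$ \|G\|_{L^2} \leq \log (3N) + \left( \int_0^{\infty} 2s e^{-s}\, ds \right)^{1/2} \leq \log N + 3.$$
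Also $\| \log |\sin \pi x| \|_{L^2} \leq \sqrt2$, because $\sin \pi x \geq 2x$ on $[0,1/2]$. As $u_N$ has mean zero, subtracting a constant cannot decrease its $L^2$ norm. Lemma 2 and the Proposition now give
$$ \pi N \|F_N\|_{L^2} = \|u_N\|_{L^2} \leq \| \max u_N - u_N \|_{L^2} \leq 8 \log N + 27 + \sqrt2\, |E|.$$
Dividing by $\pi$ proves Theorem 2.

In a symmetric Leja sequence $u_{2n}(1-x) = u_{2n}(x)$, so for $n \geq m$ both $x_{2n+1}$ and $x_{2n+2}$ maximize $u_{2n}$, and together they form a greedy step. We count the initial points as free, and also $x_N$ if $N$ is odd. Theorem 2 then applies with at most $2m+1$ free steps. Each complete pair contributes $0$ to $\sum_{k \leq N} (x_k - \frac12)$, so Lemma 2 gives
\[ N \|D_N\|_{L^2} \leq N \|F_N\|_{L^2} + \frac12 \leq 3 \log N + m + 10. \qedhere \]
\end{proof}

\subsection{A remark on the averaged bounds.} The proof is now complete. If only the averaged $(\log N)^2$ bounds are wanted, the two-step strategy of \cite{st} can also be carried out in a few lines, independently of Lemma 1. We use two classical devices: the fractional power from the proof of Kolmogorov's inequality for conjugate functions \cite[Chapter VII]{zygmund}, and Hadamard's inequality $|\det A| \leq (\sqrt{N} \max |A_{jk}|)^N$ for $N \times N$ matrices. Write $M_n = \max u_n$, so that $0 \leq M_{n+1} \leq M_n + \log 2$.

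For $n \geq 2$, let $\varepsilon = 1/\log(2n)$ and $h(z) = 1 + M_n - \sum_{k \leq n} \log (1 - \overline{z_k} z)$. In the open unit disk, $\operatorname{Re} h \geq 1$ by the maximum principle and $|\operatorname{Im} h| \leq 2n$. Thus
$$ \operatorname{Re} (h^{1-\varepsilon}) \geq \sin (\pi \varepsilon/2)\, |h|^{1-\varepsilon} \geq (\varepsilon/e) \, |\operatorname{Im} h|.$$
The left side has mean $(1+M_n)^{1-\varepsilon}$ on each circle $|z| = \rho<1$, and $\operatorname{Im} h(\rho e^{2\pi i x})$ tends boundedly to $\pi n F_n(x)$ for almost every $x$ as $\rho \to 1$. Hence
\begin{equation} \label{eq:max}
 n \|F_n\|_{L^1} \leq (1+M_n) \log (2n).
\end{equation}

For a Leja sequence put $q_j = p_{m+j}$ and $\zeta_j = z_{m+j+1}$. For a symmetric one put $q_j(z) = z^{-j} p_{2m+2j}(z)$ and $\zeta_j = z_{2m+2j+1}$. The matrix $(q_j(\zeta_k))_{0 \leq j,k < N}$ is triangular, and $|q_j(\zeta_j)| = \max_{|z|=1} |q_j|$. The quotient $q_j/q_0$ is a monic polynomial of degree $j$ in $z$, respectively in $z+z^{-1}$. So for $j \geq 1$ we may replace $q_j$ by $z^j q_0$, respectively $(z^j + z^{-j})q_0$, without changing the determinant. All entries then have modulus at most $2 \cdot 4^m$, and Hadamard's inequality gives
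$$ \sum_{j<N} \log \max_{|z|=1} |q_j| \leq N \log \big(2 \cdot 4^m \sqrt N\big), \qquad \mbox{whence} \qquad \sum_{n \leq N} M_n \lesssim N (\log N + m).$$
By \eqref{eq:max}, $N^{-1} \sum_{n \leq N} n \|F_n\|_{L^1} \lesssim (\log N + m) \log N$ for $N \geq 2$, with a universal constant. In the symmetric case Lemma 2 transfers this bound to $D_n$.

\end{document}
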